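\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[paperwidth=7in, paperheight=10in, margin=.75in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}_{\mathbb{G}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DX}{D_{\mathcal{X}}}
\newcommand{\LX}{\Delta_{\mathcal{X}}}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}

\begin{document}
\sloppy
\title[The master equation on Carnot tori]{A short proof of the well-posedness of the master equation on Carnot tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Wei and Yang proved that the master equation of a monotone mean field game with quadratic Hamiltonian on a Carnot torus has a unique classical solution, and estimated its derivative in the measure. We give a short proof of their theorem under slightly weaker assumptions. Equilibria are written as Gibbs measures on path space, and Pinsker's inequality shows that an approximate equilibrium is close to an exact one. This one estimate gives existence, Lipschitz dependence on the initial measure, and a bound on second differences, from which differentiability follows. No linearized system is solved. The only input from the theory of subelliptic equations is the heat kernel of the group.
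\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the master equation
\begin{equation}\label{ME}
\begin{cases}
-\partial_tU-\LX U+\frac12|\DX U|^2-\displaystyle\int_{\TT}\LX^y\dm U(t,x,m,y)\,dm(y)\\[2mm]
\qquad+\displaystyle\int_{\TT}\DX^y\dm U(t,x,m,y)\cdot\DX U(t,y,m)\,dm(y)=F(x,m),\\[2mm]
U(T,x,m)=G(x,m),
\end{cases}
\end{equation}
for a function $U(t,x,m)$ on $[0,T]\times\TT\times\PP$. Here $\GG=(\mathbb R^n,\circ)$ is a homogeneous Carnot group with left-invariant generators $\XX=\{X_1,\dots,X_{n_1}\}$, and $\DX=(X_1,\dots,X_{n_1})$, $\LX=\sum_iX_i^2$. The Carnot torus $\TT$ is the compact quotient of $\GG$ by the subgroup $\mathbb Z^n$ acting on the left, and $\PP$ is the set of Borel probability measures on $\TT$. A superscript indicates the variable on which an operator acts.

Equation \eqref{ME} describes a game with a continuum of players. Each player is driven by a Brownian motion along the fields $X_i$ and pays a quadratic cost to steer in the same directions. If the population has law $m$ at time $t_0$, an equilibrium is described by the mean field game (MFG) system
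\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu-\LX u+\frac12|\DX u|^2=F(x,\mu_t), & u(T,\cdot)=G(\cdot,\mu_T),\\
\partial_t\mu-\LX\mu-\operatorname{div}_{\XX}(\mu\DX u)=0, & \mu_{t_0}=m,
\end{cases}
\end{equation}
and the expected solution of \eqref{ME} is $U(t_0,x,m)=u(t_0,x)$.

Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. For monotone couplings in the Euclidean setting, classical solutions of the master equation were constructed by Chassagneux, Crisan and Delarue \cite{CCD} and by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}; see \cite{JR,JM} for later developments. The method of \cite{CDLL} is to linearize the MFG system with respect to $m$, to solve the linearized system in a H\"older space and its dual, and to estimate the linearization error.

MFG systems with H\"ormander diffusions were studied by Dragoni and Feleqi \cite{DF}, by Mannucci, Marchi and Mendico \cite{MMM}, and by Jiang, Ren, Wei and Xue \cite{JRWX}. The well-posedness of \eqref{ME} is due to Jiang, Wei and Yang \cite[Theorem 1.1]{JWY}, and theirs is the only proof we know of. It follows the method of \cite{CDLL} and rests on a separate paper \cite{JWYlin}, which treats linear equations with time-rough drift and their duals on $\TT$. Our aim is to prove the same theorem directly.

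\medskip\noindent
\textbf{Notations.} Let $d$ be the distance induced on $\TT$ by the Carnot--Carath\'eodory distance $d_{cc}$. For a word $I=(i_1,\dots,i_j)$ in $\{1,\dots,n_1\}$, put $|I|=j$ and let $X_I=X_{i_1}\cdots X_{i_j}$ be the iterated Lie derivative. The space $C^j_\XX$ consists of the functions on $\TT$ with $X_I\phi$ continuous for $|I|\le j$. A function of $(t,x)$ is in $C^{1,2}_\XX$ if $\partial_t\phi$ and $X_I\phi$, $|I|\le2$, are jointly continuous. For $\beta=j+\gamma$, with $j\ge0$ an integer and $\gamma\in(0,1]$, we write $\Lambda^\beta$ for the H\"older space $C_\XX^{j+\gamma}(\TT)$, with
\[
\|\phi\|_\beta=\sum_{|I|\le j}\big(\|X_I\phi\|_\infty+[X_I\phi]_\gamma\big),\qquad
[\phi]_\gamma=\sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{d(x,y)^\gamma}.
\]
Thus $\Lambda^1$ is the Lipschitz class. The dual norm is $\|\cdot\|_{-\beta}$. The same formulas define the space $\Lambda^\beta(Y)$ of functions with values in a Banach space $Y$. It does not matter here whether derivatives are taken pointwise or in norm, since a pointwise derivative that is norm continuous is a derivative in norm. A kernel $\kappa(x,y)$ is always regarded as the map $y\mapsto\kappa(\cdot,y)$. With this convention, $\Lambda^{\beta}(\Lambda^{\beta'})$ is the space $C^{\beta}_{\XX,y}(\TT;C^{\beta'}_{\XX,x}(\TT))$ of \cite{JWY}, with an equivalent norm.

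The set $\PP$ is compact for the distance $d_1(m,m')=\sup\{\int\phi\,d(m-m'):[\phi]_1\le1\}$, which is equivalent to $\|m-m'\|_{-1}$. For two points $a_0,a_1$ of a convex set we write $a_\lambda=(1-\lambda)a_0+\lambda a_1$. Following \cite{CDLL}, a function $\Phi$ on $\PP$ is called $C^1$ if there is a continuous function $\dm\Phi(m,y)$ such that
\[
\frac{d}{d\lambda}\Big|_{\lambda=0^+}\Phi(m_\lambda)=\int\dm\Phi(m_0,y)\,d(m_1-m_0)(y),\qquad \int\dm\Phi(m_0,y)\,dm_0(y)=0
\]
for all $m_0,m_1\in\PP$. In that case
\begin{equation}\label{FTC}
\Phi(m_1)-\Phi(m_0)=\int_0^1\!\!\int\dm\Phi(m_\lambda,y)\,d(m_1-m_0)(y)\,d\lambda .
\end{equation}

\noindent
\textbf{Assumptions.} Fix an integer $k\ge3$ and $\alpha\in(0,1)$, and put $Y_F=\Lambda^{k-2+\alpha}$, $Y_G=\Lambda^{k+\alpha}$. For $\Phi\in\{F,G\}$ and all $m,m'\in\PP$ we assume:
\begin{enumerate}[label=\textbf{A\arabic*)}, leftmargin=*]
\item\label{A1} $\int\big(\Phi(x,m)-\Phi(x,m')\big)\,d(m-m')(x)\ge0$;
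\item\label{A2} $\Phi$ is $C^1$ in $m$, and for some constant $c_\Phi$,
\begin{gather*}
\|\Phi(\cdot,m)\|_{Y_\Phi}+\Big\|\dm\Phi(\cdot,m,\cdot)\Big\|_{\Lambda^{k-1+\alpha}(Y_\Phi)}\le c_\Phi,\\
\Big\|\dm\Phi(\cdot,m,\cdot)-\dm\Phi(\cdot,m',\cdot)\Big\|_{\Lambda^{1}(Y_\Phi)}\le c_\Phi\,d_1(m,m').
\end{gather*}
\end{enumerate}
The letter $C$ stands for constants that depend only on $\GG,\alpha,k,T,c_F,c_G$.

\begin{Rem}
The assumptions of \cite[Theorem 1.1]{JWY} imply \ref{A1}--\ref{A2}, after $c_F$ and $c_G$ are multiplied by a constant depending on $\GG,\alpha,k$. That theorem also requires a sign condition on the kernels $\dm F$ and $\dm G$, one more $x$-derivative of $\dm F$, and Lipschitz continuity in $m$ for a stronger norm. None of these is used below.
\end{Rem}

We use the same class of solutions as \cite{JWY}.

\begin{Def}\label{Def_sol}
A solution of \eqref{ME} is a continuous function $U$ on $[0,T]\times\TT\times\PP$ such that:
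\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item $U$ is $C^1$ in $t$, uniformly in $(x,m)$, and $\sup_{t,m}\|U(t,\cdot,m)\|_{2+\alpha}<\infty$;
\item $U$ is $C^1$ in $m$, and $\dm U$ is $C^1_\XX$ in $x$ and $C^2_\XX$ in $y$; this function and these derivatives are continuous in $(t,x,m,y)$;
\item \eqref{ME} holds at every point.
\end{enumerate}
\end{Def}

\begin{Thm}[Well-posedness of the master equation]\label{Thm_main}
Under \ref{A1}--\ref{A2}, equation \eqref{ME} has exactly one solution $U$ in the sense of Definition \ref{Def_sol}. The derivatives $X_I^xX_J^y\dm U$ with $|I|\le k$ and $|J|\le k-1$ are continuous on $[0,T]\times\TT\times\PP\times\TT$. For all $t\in[0,T]$ and $m,m'\in\PP$,
\begin{gather}
\Big\|\dm U(t,\cdot,m,\cdot)\Big\|_{\Lambda^{k-1+\alpha}(\Lambda^{k+\alpha})}\le C,\label{main1}\\
\Big\|U(t,\cdot,m')-U(t,\cdot,m)-\int\dm U(t,\cdot,m,y)\,d(m'-m)(y)\Big\|_{k+\alpha}\le C\,d_1(m,m')^2.\label{main2}
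\end{gather}
\end{Thm}

We now describe the proof. The unknown will be the cost that the players face, instead of the pair $(u,\mu)$. Fix $t_0\in[0,T]$. Let $E$ be the Banach space of pairs $c=(f,g)$, with $f$ continuous on $[t_0,T]\times\TT$, for which
\[
\|c\|=\sup_t\|f(t)\|_{k-2+\alpha}+\|g\|_{k+\alpha}<\infty .
\]
Let $\mathbb P_{t,x}$ be the law of the diffusion with generator $\LX$ started from $x$ at time $t$, let $\mathbb E_{t,x}$ be its expectation, and put $\mathbb P_m=\int\mathbb P_{t_0,x}\,dm(x)$. For $c\in E$, $m\in\PP$ and a path $\omega\in C([t_0,T];\TT)$, define
\begin{gather}
u_c(t,x)=-2\log\mathbb E_{t,x}\exp\Big(-\frac12\int_t^Tf(s,\omega_s)\,ds-\frac12g(\omega_T)\Big),\notag\\
A_c(\omega)=\int_{t_0}^Tf(s,\omega_s)\,ds+g(\omega_T),\qquad
\mathbb Q_{c,m}=\exp\Big(\frac12u_c(t_0,\omega_{t_0})-\frac12A_c(\omega)\Big)\,\mathbb P_m .\label{Gibbs}
\end{gather}
Then $\mathbb Q_{c,m}$ is a probability measure under which $\omega_{t_0}$ has law $m$. Let $\mu_t$ be the law of $\omega_t$ under $\mathbb Q_{c,m}$. These laws generate the new cost
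\[
N(c,m)=\big((t,x)\mapsto F(x,\mu_t),\ G(\cdot,\mu_T)\big).
\]
We call $c$ an \emph{equilibrium} for $(t_0,m)$ if $c=N(c,m)$. The key estimate is the following.

\begin{Prop}[Stability of equilibria]\label{Prop_stab}
For each $(t_0,m)$ there is exactly one equilibrium $c(m)$, and
\begin{equation}\label{stab}
\|c-c(m)\|\le C\,\|c-N(c,m)\|\qquad\text{for every }c\in E.
\end{equation}
\end{Prop}

We then define
\begin{equation}\label{U_Def}
U(t_0,x,m)=u_{c(m)}(t_0,x).
\end{equation}
Inequality \eqref{stab} is used twice. The equilibrium for $m_1$ is an approximate equilibrium for $m_0$, with an error of first order in $m_1-m_0$. A convex combination of the equilibria for $m_0$ and $m_1$ is an approximate equilibrium for $m_\lambda$, with an error of second order. This gives the next result.

\begin{Prop}[First and second differences of $U$]\label{Prop_diff}
For all $t\in[0,T]$, $m_0,m_1\in\PP$ and $\lambda\in[0,1]$, we have $\|U(t,\cdot,m_0)\|_{k+\alpha}\le C$ and
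\begin{gather}
\|U(t,\cdot,m_1)-U(t,\cdot,m_0)\|_{k+\alpha}\le C\,\|m_1-m_0\|_{-(k-1+\alpha)},\label{first}\\
\|U(t,\cdot,m_\lambda)-(1-\lambda)U(t,\cdot,m_0)-\lambda U(t,\cdot,m_1)\|_{k+\alpha}\le C\lambda\,d_1(m_0,m_1)^2.\label{second}
\end{gather}
\end{Prop}

By \eqref{second}, the difference quotients of $U$ in $m$ converge uniformly. By \eqref{first}, their limit is regular in $y$.

\begin{Prop}[Differentiability of $U$ in $m$]\label{Prop_C1}
The function \eqref{U_Def} is continuous and is $C^1$ in $m$. Its derivative satisfies \eqref{main1}, \eqref{main2} and the continuity statement of Theorem \ref{Thm_main}.
\end{Prop}

Three parts of the proof in \cite{JWY} disappear. First, there is no linearized MFG system. Second, we need no theory of linear equations with drift or of Fokker--Planck equations with distributional data, and no approximation by smooth measures. Nothing is quoted from \cite{JWY,JWYlin}, and the heat semigroup estimates that we need are proved in Lemma \ref{Lem_heat}. Third, the three topological fixed point arguments, for the MFG system, for its linearization and for uniqueness, are replaced by the contraction principle and a Gronwall argument. The method relies on the quadratic Hamiltonian, which is also a hypothesis of \cite[Theorem 1.1]{JWY}.

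Several ingredients are borrowed. The Hopf--Cole transform is standard for quadratic games \cite{Gu}, and \cite{JWY} uses it for the first equation of \eqref{MFG}. The path space description of such games appears, in the variational case, in \cite{BCDN}. Relative entropy and Pinsker's inequality are used with a monotonicity condition to compare equilibria in \cite{CTZ}. Continuation in a parameter is a familiar tool for monotone problems \cite{HP,CDLL}, and the passage from second differences to differentiability is classical \cite{CS}. From \cite{CDLL} we take the derivation of \eqref{ME} along the equilibrium flow and the idea of differentiating Dirac masses. What we add is the use of the single estimate \eqref{stab} in place of the linearized theory.

Section \ref{Sec_2} contains the preliminaries. Propositions \ref{Prop_stab} and \ref{Prop_diff} are proved in Section \ref{Sec_3}, Proposition \ref{Prop_C1} in Section \ref{Sec_4}, and Theorem \ref{Thm_main} in Section \ref{Sec_5}.

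\section{Preliminaries on Carnot tori}\label{Sec_2}

\subsection{The group and its heat semigroup}

We recall some basic facts from \cite{BLU,BB}. Lebesgue measure is invariant under left and right translations. The generators extend to a basis of left-invariant fields $X_l=\partial_l+\sum_{j>l}q_{lj}\partial_j$, $1\le l\le n$, with polynomial coefficients, and each $X_l$ is a linear combination of iterated brackets of the generators. The corresponding right-invariant fields $X_l^R$ also have polynomial coefficients. The transpose of each of these fields is its negative. With $D_r$ denoting the dilations,
\begin{equation}\label{dist}
d(x,x\circ D_rz)\le r\,d_{cc}(0,z)\le Cr(1+|z|),\qquad [\phi]_1\le C\|\DX\phi\|_\infty\quad(\phi\in C^1_\XX).
\end{equation}
Hence the spaces $\Lambda^\beta$ decrease as $\beta$ grows, and multiplication is bounded on each of them. Bounded sets of $\Lambda^{j+\gamma}$ are relatively compact in $C^j_\XX$ by the Arzel\`a--Ascoli theorem, which has the following consequence.

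\begin{Rem}\label{Rem_AA}
A family of functions that is bounded in $\Lambda^{j+\gamma}$, and depends continuously on a parameter in the uniform norm, also depends continuously on it in $C^j_\XX$.
\end{Rem}

\begin{Lem}[see {\cite[Propositions 1.68 and 1.74]{FS}}]\label{Lem_kernel}
There is a convolution semigroup $(p_t)_{t>0}$ of probability densities on $\GG$, smooth in $(t,z)$, with $\partial_tp_t=\LX p_t$. The measure $p_t\,dz$ is the image of $p_1\,dz$ under $D_{\sqrt t}$, and $p_1$ is a Schwartz function.
\end{Lem}

The operators $P_t\phi(x)=\int\phi(x\circ z)p_t(z)\,dz$ form a strongly continuous Markov semigroup on $C(\TT)$. Integration by parts gives
\begin{equation}\label{generator}
P_t\phi-\phi=\int_0^tP_s\LX\phi\,ds\qquad(\phi\in C^2_\XX).
\end{equation}
By \eqref{dist}, the associated Markov process satisfies
\begin{equation}\label{moments}
\mathbb E_{t_0,x}\,d(\omega_t,\omega_s)^q\le C_q|t-s|^{q/2}\qquad(q\ge1).
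\end{equation}
By Kolmogorov's criterion it has continuous paths, and this defines the laws $\mathbb P_{t,x}$.

Estimates of the following kind are classical \cite{Fo,FS}. We include a proof because they carry all of the subelliptic analysis. Time integrals of functions are taken pointwise in $x$.

\begin{Lem}\label{Lem_heat}
Let $j\in\{0,\dots,k\}$, $\gamma\in\{\alpha,1\}$ and $0<t\le T$. Then
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item $\|P_t\phi\|_{j+\gamma}\le C\|\phi\|_{j+\gamma}$ and $\|\DX P_t\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty$;
\item $\big\|\int_0^tP_sf(s)\,ds\big\|_{j+2+\alpha}\le C\sup_s\|f(s)\|_{j+\alpha}$ for $f\in C([0,t]\times\TT)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a Schwartz function $\varphi$, put $P_t^\varphi\phi(x)=\int\phi(x\circ D_{\sqrt t}z)\varphi(z)\,dz$, so that $P_t=P_t^{p_1}$. In this proof constants may depend on $\varphi$. Translating $z$ on the left and on the right gives, for $i\le n_1$,
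\begin{equation}\label{leftright}
X_iP_t^\varphi\phi=-t^{-1/2}P_t^{X_i^R\varphi}\phi,\qquad P_t^\varphi X_i\phi=-t^{-1/2}P_t^{X_i\varphi}\phi ,
\end{equation}
the second identity for $\phi\in C^1_\XX$. The first identity proves the gradient bound in (1).

\emph{Step 1: Reduction to $j=0$.} The coefficient matrix of $X_1,\dots,X_n$ is unitriangular, so $X_i^R=\sum_{l\le n}a_lX_l$ with polynomials $a_l$. Taking transposes gives $X_i^R\varphi=\sum_{l\le n}X_l(a_l\varphi)$. Each $X_l$ is a linear combination of nonempty words in the generators. Splitting off the first letter of each word, we obtain $X_i^R\varphi=\sum_{l\le n_1}X_l\varphi_{il}$ with Schwartz functions $\varphi_{il}$. By \eqref{leftright},
\[
X_iP_t^\varphi\phi=\sum_{l\le n_1}P_t^{\varphi_{il}}X_l\phi .
\]
Iterating this identity, we see that it suffices to prove the H\"older bounds for $j=0$, with $P_t^\varphi$ in place of $P_t$.

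\emph{Step 2: The case $j=0$.} By \eqref{dist},
\begin{equation}\label{cancel}
\Big\|P_t^\varphi\phi-\phi\int\varphi\Big\|_\infty\le Ct^{\gamma/2}[\phi]_\gamma,\qquad
\|X_IP_t^\varphi\phi\|_\infty\le Ct^{(\gamma-|I|)/2}[\phi]_\gamma\quad(1\le|I|\le3).
\end{equation}
The second bound follows from the first and \eqref{leftright}, because $\int X_i^R\varphi=0$. Let $r=d(x,y)$. Then $|P_t^\varphi\phi(x)-P_t^\varphi\phi(y)|\le Cr^\gamma[\phi]_\gamma$, by the first bound if $r\ge\sqrt t$ and by the second with $|I|=1$ if $r<\sqrt t$. This proves (1).

For (2), let $v=\int_0^tP_s^\varphi f(s)\,ds$ and assume $\sup_s\|f(s)\|_\alpha\le1$. Since $s^{\alpha/2-1}$ is integrable at $0$, \eqref{cancel} bounds $v$ in $C^2_\XX$. For $|I|=2$, it also gives
\[
|X_Iv(x)-X_Iv(y)|\le C\int_0^{r^2}s^{\alpha/2-1}\,ds+Cr\int_{r^2}^\infty s^{(\alpha-3)/2}\,ds\le Cr^\alpha .\qedhere
\]
\end{proof}

\subsection{Nearly affine maps}

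The following notion is a convenient form of $C^{1,1}$ regularity on convex sets, such as $\PP\subset(\Lambda^1)^*$, that may have empty interior.

\begin{Def}
A map $\Phi$ from a convex subset of a normed space to a normed space is \emph{nearly affine}, with constant $M$, if it is bounded by $M$, is $M$-Lipschitz, and satisfies
\[
\|\Phi(a_\lambda)-(1-\lambda)\Phi(a_0)-\lambda\Phi(a_1)\|\le M\lambda\|a_1-a_0\|^2\qquad\text{for all }a_0,a_1\text{ and }\lambda\in[0,1].
\]
\end{Def}

\begin{Lem}\label{Lem_NA}
The following statements hold, with constants that depend only on the bounds in the hypotheses.
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item A bounded map with bounded first and second derivatives is nearly affine.
\item Compositions and bounded bilinear products of nearly affine maps are nearly affine.
\item For $\Phi\in\{F,G\}$, the map $m\mapsto\Phi(\cdot,m)\in Y_\Phi$ is nearly affine on $\PP$, and
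\begin{equation}\label{FG_Lip}
\|\Phi(\cdot,m_1)-\Phi(\cdot,m_0)\|_{Y_\Phi}\le c_\Phi\|m_1-m_0\|_{-(k-1+\alpha)}\le C\,d_1(m_0,m_1).
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Apply to $\eta(\lambda)=\Phi(a_\lambda)$ the identity
\begin{equation}\label{defect}
\eta(\lambda)-(1-\lambda)\eta(0)-\lambda\eta(1)=\lambda\int_0^1\big(\eta'(\lambda s)-\eta'(s)\big)\,ds .
\end{equation}

(2) Let $b_0=\Phi(a_0)$ and $b_1=\Phi(a_1)$. If $\Psi$ is nearly affine on a convex set containing the range of $\Phi$, then $\Psi(b_\lambda)$ differs by $O(\lambda\|a_1-a_0\|^2)$ from both $\Psi(\Phi(a_\lambda))$ and $(1-\lambda)\Psi(b_0)+\lambda\Psi(b_1)$. Hence $\Psi\circ\Phi$ is nearly affine. Products are a special case, since a bounded bilinear map is nearly affine on balls by (1).

(3) Testing against linear functionals on $Y$ shows that $\|\int\kappa\,d\rho\|_Y\le\|\kappa\|_{\Lambda^\beta(Y)}\|\rho\|_{-\beta}$ for every signed measure $\rho$. With \eqref{FTC} and \ref{A2}, this gives \eqref{FG_Lip}. With $\beta=1$, it also shows that $\eta(\lambda)=\Phi(\cdot,m_\lambda)$ has a derivative that is Lipschitz with constant $c_\Phi d_1(m_0,m_1)^2$. Now use \eqref{defect}.
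\end{proof}

\section{Equilibria and difference estimates for \texorpdfstring{$U$}{U}}\label{Sec_3}

Paths are continuous, so $t\mapsto\mu_t$ is continuous. Hence, by \ref{A2} and \eqref{FG_Lip}, $N$ maps $E\times\PP$ into the ball
\[
B=\{c\in E:\|c\|\le c_F+c_G\}.
\]

\subsection{Stability of equilibria}

\begin{proof}[\bf Proof of Proposition \ref{Prop_stab}]
Fix $m$, write $N(c)=N(c,m)$, and put $R_\theta(c)=c-\theta N(c)$ for $\theta\in[0,1]$.

\emph{Step 1: The entropy estimate.} Let $c,c'\in E$. Let $\mathbb Q,\mathbb Q'$ be the corresponding measures \eqref{Gibbs}, with densities $q,q'$ relative to $\mathbb P_m$ and marginals $\mu_t,\mu_t'$. Put $\tau=\int|q-q'|\,d\mathbb P_m$. For $a,b>0$ we have $(a-b)(\log a-\log b)\ge2(a-b)^2/(a+b)$. With the Cauchy--Schwarz inequality, this gives Pinsker's inequality in its symmetric form:
\begin{equation}\label{Pinsker}
\tau^2\le\int\frac{2(q-q')^2}{q+q'}\,d\mathbb P_m\le\int(\log q-\log q')\,d(\mathbb Q-\mathbb Q')=-\frac12\int A_{c-c'}\,d(\mathbb Q-\mathbb Q').
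\end{equation}
In the last equality the terms $u_c(t_0,\omega_{t_0})$ and $u_{c'}(t_0,\omega_{t_0})$ drop out, because $\mathbb Q$ and $\mathbb Q'$ have the same initial law. By \ref{A1},
\begin{align*}
\int A_{N(c)-N(c')}\,d(\mathbb Q-\mathbb Q')={}&\int_{t_0}^T\!\!\int\big(F(\cdot,\mu_t)-F(\cdot,\mu_t')\big)\,d(\mu_t-\mu_t')\,dt\\
&+\int\big(G(\cdot,\mu_T)-G(\cdot,\mu_T')\big)\,d(\mu_T-\mu_T')\ge0 .
\end{align*}
Write $c-c'=r+\theta(N(c)-N(c'))$, where $r=R_\theta(c)-R_\theta(c')$. Then \eqref{Pinsker} yields $\tau^2\le\frac12\tau\sup|A_r|$, so $\tau\le C\|r\|$. Since $d_1(\mu_t,\mu_t')\le\tau\operatorname{diam}\TT$, we deduce from \eqref{FG_Lip} that
\begin{equation}\label{key}
\|N(c)-N(c')\|\le C_0\|R_\theta(c)-R_\theta(c')\|\qquad(c,c'\in E,\ \theta\in[0,1]),
\end{equation}
where $C_0$ depends only on the data.

\emph{Step 2: Continuation.} Suppose that $R_\theta$ is a bijection of $E$. By \eqref{key}, the map $N\circ R_\theta^{-1}$ is $C_0$-Lipschitz. By the contraction principle,
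\[
R_{\theta+\varepsilon}\circ R_\theta^{-1}=\mathrm{Id}-\varepsilon N\circ R_\theta^{-1}
\]
is then a bijection whenever $0\le\varepsilon<1/C_0$. Starting from $R_0=\mathrm{Id}$, we find after finitely many steps that $R_1$ is a bijection. The unique equilibrium is $c(m)=R_1^{-1}(0)$. Finally, $c-c(m)=R_1(c)+N(c)-N(c(m))$, so \eqref{key} gives \eqref{stab} with constant $1+C_0$.
\end{proof}

\subsection{Dependence on the initial measure}

For $c=(f,g)\in E$ and $t_0\le t\le s\le T$, define
\begin{gather*}
S_{t,s}\phi(x)=\mathbb E_{t,x}\Big[e^{-\frac12\int_t^sf(r,\omega_r)\,dr}\phi(\omega_s)\Big],\\
w(t)=S_{t,T}\,e^{-g/2}=e^{-u_c(t)/2},\qquad \Pi_{t,s}\phi=\frac{S_{t,s}(w(s)\phi)}{w(t)} .
\end{gather*}
The Markov property gives $S_{t,s}=S_{t,r}S_{r,s}$ for $t\le r\le s$. Hence $\Pi_{t,s}=\Pi_{t,r}\Pi_{r,s}$ and $w(t)=S_{t,s}w(s)$. Applied to \eqref{Gibbs}, it also gives $\int\phi\,d\mu_s=\int\Pi_{t_0,s}\phi\,dm$. Therefore
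\begin{equation}\label{flow}
\mu_s=\Pi_{t_0,s}^*m=\Pi_{t,s}^*\mu_t .
\end{equation}
Expanding the exponential and using the Markov property again, we obtain
\begin{equation}\label{Dyson}
S_{t,s}\phi=\sum_{\ell\ge0}(-\tfrac12)^\ell v_\ell(t),\qquad v_0(t)=P_{s-t}\phi,\qquad v_\ell(t)=\int_t^sP_{r-t}\big(f(r)v_{\ell-1}(r)\big)\,dr .
\end{equation}
For continuous $\phi$, the series converges uniformly in $(t,x)$. In particular, $w$ is continuous.

\begin{Lem}\label{Lem_N}
The map $c\mapsto u_c(t)\in\Lambda^{k+\alpha}$ is nearly affine on $B$, and $N$ is nearly affine on $B\times\PP$, with constants $C$ independent of $t_0$ and $t$. Moreover,
\begin{equation}\label{N_Lip}
\|N(c,m_1)-N(c,m_0)\|\le C\|m_1-m_0\|_{-(k-1+\alpha)}\qquad(c\in B).
\end{equation}
\end{Lem}

\begin{proof}
Let $\beta\in\{1,\,k-1+\alpha,\,k+\alpha\}$. Put $\sigma=\alpha$ if $\beta=1$, and $\sigma=k-2+\alpha$ otherwise, so that $\Lambda^{\sigma+2}\subset\Lambda^\beta\subset\Lambda^\sigma$. Lemma \ref{Lem_heat}(1) gives $\|v_0(t)\|_\beta\le C\|\phi\|_\beta$ and, by induction,
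\[
\|v_\ell(t)\|_\sigma\le C^{\ell+1}\|c\|^\ell\|\phi\|_\sigma\frac{(s-t)^\ell}{\ell!}.
\]
Applying Lemma \ref{Lem_heat}(2) to the integral that defines $v_\ell$, we get
\[
\|v_\ell(t)\|_\beta\le C\|v_\ell(t)\|_{\sigma+2}\le\frac{C^{\ell+1}}{(\ell-1)!}\|c\|^\ell\|\phi\|_\beta\qquad(\ell\ge1).
\]
The same argument bounds the $\ell$-linear map obtained by letting the $\ell$ occurrences of $f$ vary independently. Thus \eqref{Dyson} is an everywhere convergent power series in $c$, with values in the space $\mathcal L(\Lambda^\beta)$ of bounded operators. Its sum and its first two derivatives are bounded by $C$ on $B$. By Lemma \ref{Lem_NA}(1), the map $c\mapsto S_{t,s}\in\mathcal L(\Lambda^\beta)$ is nearly affine on $B$.

In the algebra $\Lambda^{k+\alpha}$, the exponential and its first two derivatives are bounded on balls. By the chain rule, the same is true of $w\mapsto\log w$ and $w\mapsto1/w$ on the convex sets $\{\|w\|_{k+\alpha}\le M,\ w\ge1/M\}$. For $c\in B$, the definition of $w$ shows that $w\ge e^{-C}$. Lemma \ref{Lem_NA}(2) now shows, in turn, that the following are nearly affine functions of $c\in B$, uniformly in $t_0,t,s$:
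\[
w(t),\ \ 1/w(t),\ \ u_c(t)\ \in\Lambda^{k+\alpha},\qquad \Pi_{t,s}\in\mathcal L(\Lambda^\beta).
\]

Take $\beta=1$. Then $(c,m)\mapsto\mu_s=\Pi_{t_0,s}^*m\in\PP$ is a bilinear product of nearly affine maps. Composing with $F$ and $G$, we see from Lemma \ref{Lem_NA} that $N$ is nearly affine. Next take $\beta=k-1+\alpha$. Then $\|\Pi_{t_0,s}^*(m_1-m_0)\|_{-\beta}\le C\|m_1-m_0\|_{-\beta}$, and \eqref{FG_Lip} gives \eqref{N_Lip}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Prop_diff}]
Take $t_0=t$, and let $c_0=c(m_0)$ and $c_1=c(m_1)$. Both lie in $B$. Since $c_1=N(c_1,m_1)$, inequalities \eqref{stab} and \eqref{N_Lip} give
\begin{equation}\label{c_Lip}
\|c_1-c_0\|\le C\|N(c_1,m_1)-N(c_1,m_0)\|\le C\|m_1-m_0\|_{-(k-1+\alpha)}\le C\,d_1(m_0,m_1).
\end{equation}
Now apply \eqref{stab} with the measure $m_\lambda$ and the cost $c_\lambda=(1-\lambda)c_0+\lambda c_1$. Since $N$ is nearly affine,
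\begin{align*}
\|c_\lambda-c(m_\lambda)\|&\le C\big\|(1-\lambda)N(c_0,m_0)+\lambda N(c_1,m_1)-N(c_\lambda,m_\lambda)\big\|\\
&\le C\lambda\big(\|c_1-c_0\|+d_1(m_0,m_1)\big)^2\le C\lambda\,d_1(m_0,m_1)^2.
\end{align*}
So $m\mapsto c(m)$ is nearly affine. Its composition with $c\mapsto u_c(t_0)$ is $m\mapsto U(t_0,\cdot,m)$, which is therefore nearly affine as well. This proves the bound on $U$ and \eqref{second}. Inequality \eqref{first} follows from \eqref{c_Lip}, because $c\mapsto u_c(t_0)$ is Lipschitz on $B$.
\end{proof}

\section{The equilibrium flow and differentiability of \texorpdfstring{$U$}{U}}\label{Sec_4}

From now on we use the elementary fact that a continuous function on an interval is $C^1$ if it has a right derivative that extends continuously to the whole interval.

\subsection{The equilibrium flow}

The next lemma says that an equilibrium solves \eqref{MFG}, with the second equation in the form that we shall need.

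\begin{Lem}\label{Lem_flow}
Let $t_0<T$, let $c=(f,g)$ be the equilibrium for $(t_0,m)$, let $u=u_c$, and let $\mu_t$ be the marginals of $\mathbb Q_{c,m}$.
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item For $t\in[t_0,T]$, we have $U(t,\cdot,\mu_t)=u(t)$ and $d_1(\mu_t,m)\le C\sqrt{t-t_0}$.
\item $u\in C_\XX^{1,2}$, and $\partial_tu+\LX u=\frac12|\DX u|^2-F(\cdot,\mu_t)$, $u(T)=G(\cdot,\mu_T)$.
\item If $t\in[t_0,T)$ and $\phi_h\to\phi$ in $C^2_\XX$ as $h\downarrow0$, then
\[
\frac1h\int\phi_h\,d(\mu_{t+h}-\mu_t)\longrightarrow\int\big(\LX\phi-\DX u(t)\cdot\DX\phi\big)\,d\mu_t .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Restricting $c$ to $[t,T]$ does not change $w$ or $\Pi$ on that interval. By \eqref{flow}, the restriction is the equilibrium for $(t,\mu_t)$, which proves the first claim. The density in \eqref{Gibbs} is at most $C$, so $d_1(\mu_t,m)\le C\int d(\omega_t,\omega_{t_0})\,d\mathbb P_m$. The second claim now follows from \eqref{moments}.

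(2) Let $\phi_h\to\phi$ in $C^2_\XX$, and consider the series \eqref{Dyson} for $S_{t,t+h}\phi_h$. By \eqref{generator} and the strong continuity of $P_t$, we have $v_0(t)=\phi_h+h\LX\phi+o(h)$ and $v_1(t)=hf(t)\phi+o(h)$. The remaining terms add up to $O(h^2)$. Thus, uniformly on $\TT$,
\begin{equation}\label{short}
\frac1h\big(S_{t,t+h}\phi_h-\phi_h\big)\longrightarrow\LX\phi-\frac12f(t)\phi .
\end{equation}
By Lemma \ref{Lem_N} and Remark \ref{Rem_AA}, the map $t\mapsto w(t)=e^{-u(t)/2}$ is continuous into $C^2_\XX$. We may therefore take $\phi_h=w(t+h)$ in \eqref{short}. Since $S_{t,t+h}w(t+h)=w(t)$, the right derivative of $w$ in $t$ is the continuous function $-\LX w+\frac12fw$. Hence $w\in C^{1,2}_\XX$ and $\partial_tw+\LX w=\frac12fw$. For $u=-2\log w$ this is the stated equation, because $c=N(c,m)$.

(3) Apply \eqref{short} to $w(t+h)\phi_h$. Uniformly on $\TT$,
\begin{align*}
\frac{\Pi_{t,t+h}\phi_h-\phi_h}{h}
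&=\frac{S_{t,t+h}\big(w(t+h)\phi_h\big)-w(t+h)\phi_h}{h\,w(t)}+\frac{w(t+h)-w(t)}{h\,w(t)}\,\phi_h\\
&\longrightarrow\frac{\LX(w\phi)-\frac12fw\phi+\phi\,\partial_tw}{w}=\LX\phi-\DX u\cdot\DX\phi .
\end{align*}
Integrate against $\mu_t$ and use \eqref{flow}.
\end{proof}

\subsection{Differentiability of \texorpdfstring{$U$}{U} in \texorpdfstring{$m$}{m}}

\begin{proof}[\bf Proof of Proposition \ref{Prop_C1}]
Put $\beta=k-1+\alpha$ and $Y=\Lambda^{k+\alpha}$.

\emph{Step 1: Continuity of $U$.} In Lemma \ref{Lem_flow} we have $|\partial_tu|\le C$, by the equation for $u$ and Lemma \ref{Lem_N}. Together with \eqref{first}, this gives
\[
|U(t,x,m)-U(t_0,x,m)|\le|U(t,x,m)-U(t,x,\mu_t)|+|u(t,x)-u(t_0,x)|\le C\sqrt{t-t_0}.
\]
By Proposition \ref{Prop_diff}, $U$ is also Lipschitz in $(x,m)$, uniformly in $t$. So $U$ is continuous.

\emph{Step 2: Directional derivatives.} Fix $(t,m)$. For $\nu\in\PP$ and $\lambda\in(0,1]$, put
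\[
L_\lambda(\nu)=\frac{U(t,\cdot,m+\lambda(\nu-m))-U(t,\cdot,m)}{\lambda}\in Y .
\]
For $0<\lambda'\le\lambda$, apply \eqref{second} on the segment from $m$ to $m+\lambda(\nu-m)$, with parameter $\lambda'/\lambda$. This gives $\|L_{\lambda'}(\nu)-L_\lambda(\nu)\|_Y\le C\lambda\,d_1(m,\nu)^2$. Hence $L(\nu)=\lim_{\lambda\downarrow0}L_\lambda(\nu)$ exists in $Y$, and
\begin{equation}\label{rate}
\|L_\lambda(\nu)-L(\nu)\|_Y\le C\lambda\,d_1(m,\nu)^2 .
\end{equation}
Next apply \eqref{first} and \eqref{second} to the measures $m+\lambda(\nu_0-m)$ and $m+\lambda(\nu_1-m)$, whose difference is $\lambda(\nu_1-\nu_0)$. For $\theta\in[0,1]$ we get
\begin{gather*}
\|L_\lambda(\nu_1)-L_\lambda(\nu_0)\|_Y\le C\|\nu_1-\nu_0\|_{-\beta},\\
\|L_\lambda(\nu_\theta)-(1-\theta)L_\lambda(\nu_0)-\theta L_\lambda(\nu_1)\|_Y\le C\lambda .
\end{gather*}
So $L$ is affine and is Lipschitz for $\|\cdot\|_{-\beta}$. Also $L(m)=0$. Define
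\[
K(t,\cdot,m,y)=L(\delta_y).
\]
Then $L(\nu)=\int K(t,\cdot,m,y)\,d\nu(y)$, first for finitely supported $\nu$ and then, by continuity, for all $\nu\in\PP$. In particular $\int K\,dm=0$. Taking $\lambda=1$ in \eqref{rate} gives \eqref{main2} with $K$ in place of $\dm U$.

\emph{Step 3: Regularity in $y$.} Let $Z$ be the closure in $(\Lambda^\beta)^*$ of the signed measures of total mass zero. Each such measure is a multiple of some $\nu_1-\nu_0$. By Step 2, there is therefore a linear map $\widehat L:Z\to Y$ of norm at most $C$ with $\widehat L(\nu_1-\nu_0)=L(\nu_1)-L(\nu_0)$. Thus $K(t,\cdot,m,y)=\widehat L(\delta_y-m)$.

If $\|\phi\|_\beta\le1$, then
\begin{align*}
|X_J\phi(y\circ\exp(hX_i))-X_J\phi(y)-hX_iX_J\phi(y)|&\le|h|^{1+\alpha} &&(|J|\le k-2),\\
|X_J\phi(y)-X_J\phi(y')|&\le d(y,y')^\alpha &&(|J|\le k-1).
\end{align*}
These bounds are uniform in $\phi$. Hence the map $y\mapsto\delta_y-m$ has Lie derivatives up to order $k-1$ in the norm of $(\Lambda^\beta)^*$, namely the functionals $\phi\mapsto X_J\phi(y)$, and these are $\alpha$-H\"older in $y$. They lie in $Z$, being limits of difference quotients. So this map belongs to $\Lambda^\beta(Z)$, with norm at most $C$. Composing with $\widehat L$ gives \eqref{main1} for $K$.

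\emph{Step 4: Continuity of $K$.} By Step 1, $L_\lambda(\delta_y)(x)$ is a continuous function of $(t,x,m,y)$. By \eqref{rate}, it converges uniformly to $K$. So $K$ is continuous, $U$ is $C^1$ in $m$, and $\dm U=K$. In view of \eqref{main1}, Remark \ref{Rem_AA} in the variable $y$ shows that $X_J^yK$ is continuous for $|J|\le k-1$. The same remark in the variable $x$ then shows that $X_I^xX_J^yK$ is continuous for $|I|\le k$. The derivatives in $x$ and in $y$ commute, because the latter exist in the norm of $Y$.
\end{proof}

\section{Solution of the master equation}\label{Sec_5}

\begin{proof}[\bf Proof of Theorem \ref{Thm_main}]
Fix $t_0<T$ and $m\in\PP$, and let $(u,\mu)$ be as in Lemma \ref{Lem_flow}. Let $V$ be any function with property (2) of Definition \ref{Def_sol}. By \eqref{FTC},
\[
V(t+h,x,\mu_{t+h})-V(t+h,x,\mu_t)=\int\phi_h\,d(\mu_{t+h}-\mu_t),
\]
where $\phi_h=\int_0^1\dm V(t+h,x,(1-\lambda)\mu_t+\lambda\mu_{t+h},\cdot)\,d\lambda$. By uniform continuity, $\phi_h\to\dm V(t,x,\mu_t,\cdot)$ in $C^2_\XX$. Lemma \ref{Lem_flow}(3) therefore gives, for $t\in[t_0,T)$,
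\begin{multline}\label{chain}
\lim_{h\downarrow0}\frac{V(t+h,x,\mu_{t+h})-V(t+h,x,\mu_t)}{h}\\
=\int\Big(\LX^y\dm V(t,x,\mu_t,y)-\DX^y\dm V(t,x,\mu_t,y)\cdot\DX u(t,y)\Big)\,d\mu_t(y).
\end{multline}

\emph{Step 1: Existence.} Let $U$ be given by \eqref{U_Def}. By Propositions \ref{Prop_diff} and \ref{Prop_C1}, it has all the required properties except possibly differentiability in $t$ and the equation. The terminal condition holds by definition. By Lemma \ref{Lem_flow}(1),
\[
U(t_0+h,x,m)-U(t_0,x,m)=\big[u(t_0+h,x)-u(t_0,x)\big]-\big[U(t_0+h,x,\mu_{t_0+h})-U(t_0+h,x,m)\big].
\]
Divide by $h$ and let $h\downarrow0$, using Lemma \ref{Lem_flow}(2) and \eqref{chain} with $V=U$ and $t=t_0$. Since $u(t_0)=U(t_0,\cdot,m)$, the right derivative of $U$ in time at $(t_0,x,m)$ exists and equals
\[
-\LX U+\frac12|\DX U|^2-F-\int\LX^y\dm U\,dm(y)+\int\DX^y\dm U\cdot\DX U(t_0,y,m)\,dm(y).
\]
By Remark \ref{Rem_AA} and Proposition \ref{Prop_C1}, this expression is continuous on the compact set $[0,T]\times\TT\times\PP$. Hence $U$ is $C^1$ in $t$, uniformly in $(x,m)$, and solves \eqref{ME}.

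\emph{Step 2: Uniqueness.} Let $V$ be any solution, and evaluate it along the equilibrium flow: $v(t,x)=V(t,x,\mu_t)$. By Remark \ref{Rem_AA}, the functions $X_IV$ with $|I|\le2$ are continuous. Combining \eqref{chain} with equation \eqref{ME} for $V$, we find that the right derivative of $v$ in $t$ is
\[
-\LX v+\frac12|\DX v|^2-F(x,\mu_t)+\int\DX^y\dm V(t,x,\mu_t,y)\cdot\DX(v-u)(t,y)\,d\mu_t(y).
\]
This is continuous, so $v\in C^{1,2}_\XX$. Put $z=v-u$ and $\eta(t)=\|\DX z(t)\|_\infty$, which is a bounded function. Subtracting the equation for $u$ gives
\[
|\partial_tz+\LX z|\le M\eta(t),\qquad z(T)=0,
\]
for a constant $M$ that depends on $V$. By \eqref{generator}, Duhamel's formula holds:
\[
z(t)=-\int_t^TP_{s-t}(\partial_sz+\LX z)(s)\,ds .
\]
Lemma \ref{Lem_heat}(1) now gives $\eta(t)\le CM\int_t^T(s-t)^{-1/2}\eta(s)\,ds$. For every $a>0$ it follows that
\[
\sup_te^{at}\eta(t)\le CM\sqrt{\pi/a}\ \sup_te^{at}\eta(t).
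\]
Taking $a$ large, we get $\eta=0$, and then $z=0$ by Duhamel's formula. At $t=t_0$ this reads $V(t_0,\cdot,m)=U(t_0,\cdot,m)$. Since $t_0<T$ and $m$ were arbitrary, and both functions equal $G$ at time $T$, we conclude that $V=U$.
\end{proof}

\end{document}
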